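\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{claim}[theo]{Claim}
\newtheorem{fact}[theo]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}
\newcommand{\F}{\mathcal F}
\begin{document}

\title{Local results on Erd\H os's jump problem at $2/9$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Erd\H os asked whether $2/9$ is a jump for $3$-uniform hypergraphs. He suggested that forbidding three hypergraphs on at most five vertices might force density at most $2/9$, which Baber and Talbot showed to be false. We do not decide whether $2/9$ is a jump. We prove that Erd\H os's suggestion is correct, with the exact bound $n^3/27$, for nearly $3$-partite hypergraphs whose automorphism orbits all have linear size. Without any symmetry, we show that changing at most $\Delta\le\varepsilon_0n^2$ triples at each vertex of a complete $3$-partite hypergraph, while avoiding the three hypergraphs, gives at most $n^3/27+O((\Delta/n)^3)$ edges. We also show that no non-jump below $4/9$ can be established by hypergraphs whose optimal weightings concentrate on a bounded number of vertices.

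\medskip
{\em Keywords}: jump, Tur\'an density, hypergraph Lagrangian
\end{abstract}

\section{Introduction}
An {\em $r$-graph} $G$ is a family of $r$-subsets, called edges, of a finite vertex set. We write $|G|$ for the number of edges. If $G$ has $n$ vertices, its {\em density} is $|G|/\binom nr$. For a family $\F$ of $r$-graphs, $ex(n,\F)$ is the largest number of edges in an $n$-vertex $r$-graph containing no member of $\F$. The {\em Tur\'an density} of $\F$ is
$$\pi(\F)=\lim_{n\to\infty}ex(n,\F)\Big/\binom nr .$$

\begin{defi}
A number $\alpha\in[0,1)$ is a {\em jump} for $r$ if, for some $c>0$, no family of $r$-graphs has Tur\'an density in $(\alpha,\alpha+c)$. Otherwise it is a {\em non-jump}.
\end{defi}

By the Erd\H os--Stone theorem \cite{ES}, graphs have no non-jumps. Erd\H os \cite{E64} proved that all numbers below $r!/r^r$ are jumps, and Frankl and R\"odl \cite{FR} found non-jumps for every $r\ge3$. For $r=3$, the non-jump $5/9$ of Frankl, Peng, R\"odl and Talbot \cite{FPRT} was lowered to $12/25$ by Yan and Peng \cite{YP}, further by Shaw \cite{Shaw}, and to $4/9$ by Liu and Mubayi \cite{LM}. Liu and Pikhurko \cite{LP} found intervals of non-jumps.

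Behind this work lies Erd\H os's question \cite{E71} of whether $r!/r^r$ itself is a jump. Gu \cite{Gu} recently answered it in the negative for $r\ge5$; see also Gillott and Shaw \cite{GS}. The case $r=3$, where $r!/r^r=2/9$, is open.

Erd\H os proposed a way to a positive answer. Let $\F^*$ consist of
\begin{gather*}
K_4^-=\{123,124,134\},\qquad F_{3,2}=\{123,124,125,345\},\\
C_5=\{123,234,345,451,512\}.
\end{gather*}
Each of these has blow-ups of density above $0.2316$, so $\pi(\F^*)=2/9$ would imply that $2/9$ is a jump. Baber and Talbot \cite{BT} observed that $\pi(\F^*)>2/9$. In fact $\pi(\F^*)=12/49$, attained by blow-ups of a vertex-transitive $3$-graph on seven vertices \cite{FRV}. Using two more forbidden $3$-graphs, Baber and Talbot proved that every number in $[0.2299,0.2316)$ is a jump.

A single counterexample of bounded order does not refute Erd\H os's conjecture, since it can be added to the forbidden family. A refutation needs infinitely many minimal ones. The natural place to look for them is near the complete $3$-partite $3$-graph, by repeating a sparse modification along a long cycle or a Cayley graph of large girth. Our first theorem shows that Erd\H os's three $3$-graphs exclude all such symmetric modifications.

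\begin{theo}\label{sym}
For every $K\ge1$ there is $\varepsilon>0$ with the following property. Let $H$ be an $\F^*$-free $3$-graph on $n$ vertices that can be made $3$-partite by deleting at most $\varepsilon n^3$ edges. If every orbit of the automorphism group of $H$ has at least $n/K$ vertices, then $|H|\le n^3/27$.
\end{theo}

The bound is attained by arbitrarily large $3$-graphs that satisfy the hypotheses and are not $3$-partite (Remark \ref{tight}). So a modification need not lose anything, and the proof has to be exact. Without symmetry we obtain the same bound up to a small error.

\begin{theo}\label{cubic}
There are absolute constants $\varepsilon_0>0$ and $C$ with the following property. Let $H$ be an $\F^*$-free $3$-graph on $n$ vertices, and let $T$ be a complete $3$-partite $3$-graph on the same vertex set. If each vertex lies in at most $\Delta\le\varepsilon_0n^2$ triples of the symmetric difference $H\triangle T$, then
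$$|H|\le \frac{n^3}{27}+C\Big(\frac\Delta n\Big)^3 .$$
\end{theo}

The trivial error term is $n\Delta/3$. When $\Delta=O(n)$, we may change order $n^2$ triples, which is the scale used by Frankl and R\"odl. Theorem \ref{cubic} says that this gains only a bounded number of edges.

Our last theorem concerns a different kind of construction: a fixed heavy core with many light vertices attached. It assumes neither symmetry nor closeness to a $3$-partite $3$-graph, and it holds throughout $[0,4/9)$. The Lagrangian $\lambda$ and optimal vectors are defined in Section \ref{pre}.

\begin{theo}\label{core}
For every $\alpha\in[0,4/9)$ and every positive integer $k$, there are $\varepsilon>0$ and $m$ with the following property. Suppose that a $3$-graph $G$ satisfies $6\lambda(G)>\alpha$, and that an optimal vector for $G$ gives total weight at least $1-\varepsilon$ to some set of at most $k$ vertices. Then $G$ has a subgraph $F$ on at most $m$ vertices with $6\lambda(F)>\alpha$.
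\end{theo}

These are partial results. They leave open the possibility of counterexamples far from $3$-partite, and of nearly $3$-partite ones in which the modification is distributed unevenly. Theorems \ref{sym} and \ref{cubic} are proved in Section \ref{near}, and Theorem \ref{core} in Section \ref{coreproof}.

\section{Preliminaries and sketch of the proofs}\label{pre}
\subsection{The Lagrangian function}
From now on all hypergraphs are $3$-graphs. The {\em link} $L(v)$ of a vertex $v$ is the graph of pairs that form an edge with $v$. The set of vertices that form an edge with a pair $uv$ is denoted by $N(uv)$.

A vector $x$ indexed by the vertices of $G$ is {\em feasible} if its entries are nonnegative and sum to $1$. Put
$$\lambda(G,x)=\sum_{uvw\in G}x_ux_vx_w,\qquad \lambda(G)=\max\{\lambda(G,x):x\text{ feasible}\}.$$
A feasible vector attaining the maximum is {\em optimal}. We use two results of Frankl and R\"odl.

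\begin{fact}[\cite{FR}]\label{kkt}
If $x$ is optimal for $G$ and $x_v>0$, then $\partial\lambda(G,x)/\partial x_v=3\lambda(G)$.
\end{fact}

\begin{lemma}[\cite{FR}]\label{FRlemma}
A number $\alpha$ is a jump for $r=3$ if and only if there is a finite family $\F$ with $\pi(\F)\le\alpha$ and $6\lambda(F)>\alpha$ for all $F\in\F$.
\end{lemma}

Taking blow-ups gives an equivalent form of this criterion. The number $\alpha$ is a non-jump exactly when there are $3$-graphs $G_1,G_2,\dots$ with $6\lambda(G_j)>\alpha$ such that every subgraph $F\subseteq G_j$ on at most $j$ vertices has $6\lambda(F)\le\alpha$. Theorem \ref{core} applies directly to such a sequence. If $\alpha=2/9$ and $j\ge5$, then $G_j$ is $\F^*$-free. Its blow-ups are $\F^*$-free too, because each member of $\F^*$ covers all its pairs. Theorems \ref{sym} and \ref{cubic} apply to these blow-ups.

\subsection{A counting function for digraphs}
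Let $V_0,V_1,V_2$ partition a set of $n$ vertices. Indices are taken modulo $3$, and $n_i=|V_i|$. A {\em cross pair} meets two parts, and a {\em transversal} is a triple meeting all three.

Let $\Gamma$ be a digraph obtained by orienting some of the cross pairs. We give every triple $e$ a weight $\omega(e)$.
\begin{itemize}
\item If $e$ is a transversal, then $\omega(e)=1-a+2c+3t$. Here $a$ is the number of arcs in $e$, $c$ is the number of vertices with two out-neighbours in $e$, and $t\in\{0,1\}$ indicates whether $e$ is a directed triangle.
\item If $e=\{u,v,v'\}$, with $v,v'$ in one part and $u$ in another, then $\omega(e)=1$ when exactly one of $u\to v$ and $u\to v'$ is an arc. Otherwise $\omega(e)=0$.
\item If $e$ lies inside a part, then $\omega(e)=0$.
\end{itemize}
Thus a transversal has weight $1$ if it has no arc, or exactly two arcs with a common tail, or is a directed triangle. It has weight $-1$ if it has exactly two arcs and their tails differ. All other transversals have weight $0$.

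Define $\Phi(\Gamma)=\sum_e\omega(e)$. For $u\in V_i$, let $d^+(u)$ and $d^-(u)$ count its out-neighbours in $V_{i+1}$ and $V_{i+2}$, respectively. Let $t(\Gamma)$ be the number of directed triangles. The transversals contribute
$$n_0n_1n_2-\sum_i\sum_{u\in V_i}\big(d^+(u)n_{i+2}+d^-(u)n_{i+1}-2d^+(u)d^-(u)\big)+3t(\Gamma)$$
to $\Phi(\Gamma)$, and the other triples contribute
$$\sum_i\sum_{u\in V_i}\big(d^+(u)(n_{i+1}-d^+(u))+d^-(u)(n_{i+2}-d^-(u))\big).$$
With $g(u)=d^+(u)-d^-(u)$ and $b_i=n_{i+1}-n_{i+2}$, these add up to
\begin{equation}\label{Phi}
\Phi(\Gamma)=n_0n_1n_2+\sum_i\sum_{u\in V_i}g(u)\big(b_i-g(u)\big)+3t(\Gamma).
\end{equation}

An arc from $V_i$ to $V_j$ has {\em type} $(i,j)$. Two distinct types {\em conflict} if they are reverses of each other or have the same second coordinate. The following inequality is proved in Section \ref{ineq}.

\begin{lemma}\label{key}
If no two arcs of $\Gamma$ have conflicting types, then $\Phi(\Gamma)\le n^3/27$.
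\end{lemma}

\begin{remark}\label{tight}
Let $n_0=n_1=n_2=q\ge2$, and let $\Gamma$ consist of $q$ disjoint directed triangles with all arcs of types $(i,i+1)$. No triple has negative weight. By \eqref{Phi}, the triples of weight $1$ form a $3$-graph $H_q$ with exactly $q^3=n^3/27$ edges.

Every blow-up of $H_q$ arises in the same way from a blow-up of $\Gamma$. Lemma \ref{key} therefore gives $\lambda(H_q)=1/27$, and in particular $H_q$ is $\F^*$-free. This $3$-graph is vertex-transitive and differs from the complete $3$-partite $3$-graph in $O(n^2)$ triples. It covers every pair of vertices, so it is not $3$-partite.
\end{remark}

\subsection{Sketch of the proofs}
The proofs of Theorems \ref{sym} and \ref{cubic} have three steps.

Step 1. We show that the neighbourhood of each cross pair lies essentially in one part. If it fills most of the part containing one end of the pair, we orient the pair towards that end. This defines a digraph $\Gamma$.

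Step 2. We prove $|H|\le\Phi(\Gamma)-|M|$, where $M$ is a set of triples that have weight $1$ but are absent from $H$.

Step 3. Two arcs of conflicting types in general position force a triple into $M$. Unless both types are rare, this loss pays for deleting the less frequent type from $\Gamma$. We then apply Lemma \ref{key}.

For Theorem \ref{core}, we average the equations of Fact \ref{kkt} over the core. This turns the cubic problem into a quadratic one, whose optimum has bounded support by Ramsey's theorem.

\section{Proofs of Theorems \ref{sym} and \ref{cubic}}\label{near}
We prove Theorem \ref{cubic} together with the following statement.

\begin{prop}\label{orbit}
Under the hypotheses of Theorem \ref{cubic}, suppose that a group of automorphisms of $H$ maps each part of $T$ to itself, and that all its orbits have size at least $10^4\Delta/n$. Then $|H|\le n^3/27$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{cubic} and Proposition \ref{orbit}]
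Let $V_0,V_1,V_2$ be the parts of $T$, and assume $|H|>n^3/27$. Then $\Delta\ge1$, so $n\ge\varepsilon_0^{-1/2}$. Also $n_0n_1n_2>n^3/27-\varepsilon_0n^3$. Taking $\varepsilon_0$ small, we have
$$0.333n\le n_i\le0.334n\qquad(i=0,1,2).$$

Let $S$ be a set of at most four vertices. A {\em frame} for $S$ is a triple of vertices $x_i\in V_i\setminus S$ such that $x_0x_1x_2\in H$ and $ux_{i+1}x_{i+2}\in H$ for all $i$ and all $u\in S\cap V_i$. If the $x_i\in V_i$ are chosen independently and uniformly, they fail to form a frame with probability $O(\varepsilon_0+1/n)$. We may assume that this is less than $10^{-4}$.

Below, a copy of $C_5$ is given by listing its vertices in cyclic order. Note that a pair whose neighbourhood contains an edge gives a copy of $F_{3,2}$.

\begin{claim}\label{one}
For each cross pair $uv$, at most one part contains $n/100$ or more vertices of $N(uv)$.
\end{claim}

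\begin{proof}
Say $u\in V_0$ and $v\in V_1$, and suppose that $V_\ell$ and $V_{\ell'}$ are two such parts. Random vertices $x_\ell,x_{\ell'}$ both lie in $N(uv)$ with probability greater than $10^{-4}$. So some frame for $\{u,v\}$ has this property.

If $\{\ell,\ell'\}=\{1,2\}$, then $uvx_1,uvx_2,ux_1x_2$ form $K_4^-$. The case $\{0,2\}$ is symmetric. If $\{\ell,\ell'\}=\{0,1\}$, then $u,v,x_0,x_2,x_1$ is a copy of $C_5$.
\end{proof}

Give a cross pair $uv$ the {\em label} $\ell$ if $|N(uv)\cap V_\ell|\ge0.9n_\ell$. By Claim \ref{one}, a pair has at most one label. There are three possibilities.
\begin{itemize}
\item The pair is {\em normal} if its label is the index of the part that it misses.
\item It is an {\em arc} $u\to v$ if its label is the index of the part containing $v$.
\item It is {\em poor} if it has no label.
\end{itemize}
Let $\Gamma$ be the digraph of arcs. By Claim \ref{one}, every poor pair satisfies
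\begin{equation}\label{poor}
|N(uv)|\le0.9\cdot0.334n+0.02n<0.321n .
\end{equation}

Call arcs and poor pairs {\em abnormal}, and let $D$ be the largest number of abnormal pairs at a vertex. Each abnormal pair lies in more than $0.033n$ triples of $T\setminus H$. Each such triple contains two pairs at any one of its vertices. Hence
\begin{equation}\label{D}
D\le70\Delta/n\le70\varepsilon_0n .
\end{equation}

Given at most three labelled pairs in $S$, a union bound yields a frame for $S$ in which each of these pairs forms an edge with $x_\ell$, where $\ell$ is its label. We use such frames in the next two claims.

\begin{claim}\label{triples}
Let $e$ be a triple containing no poor pair. Then $\omega(e)\in\{0,1\}$, and $\omega(e)=1$ if $e\in H$.
\end{claim}

\begin{proof}
Suppose that $\omega(e)=-1$. Then $e=uvw$ is a transversal with two arcs having different tails, and its third pair is normal. Say $u\in V_0$, $v\in V_1$ and $w\in V_2$. Up to symmetry there are two cases.

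If $u\to w$ and $v\to w$, then all three pairs have label $2$. So $uvx_2,uwx_2,vwx_2$ form $K_4^-$. If $u\to v\to w$, then $N(ux_1)$ contains $v,w,x_2$. These three vertices form an edge, giving $F_{3,2}$. This proves the first assertion.

Now let $e\in H$. The edge $e$ does not lie inside a part $V_i$, since otherwise $e\subseteq N(x_{i+1}x_{i+2})$. Moreover, its cross pairs have distinct labels. Indeed, if $e=uvw$ and both $uv$ and $uw$ had label $\ell$, then $uvw,uvx_\ell,uwx_\ell$ would form $K_4^-$.

If $e$ is a transversal, map each index $i$ to the label of $e\setminus V_i$. This map is a permutation of $\{0,1,2\}$. The identity gives no arc, a transposition gives exactly two arcs with a common tail, and a $3$-cycle gives a directed triangle. In each case $\omega(e)=1$.

Finally, let $e=uvv'$ with $u\in V_0$ and $v,v'\in V_1$. We must show that one of the two distinct labels of $uv$ and $uv'$ is $1$. Otherwise we may assume that $uv$ has label $0$ and $uv'$ has label $2$. Then $v,x_0,x_2,v',u$ is a copy of $C_5$.
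\end{proof}

Let $M$ be the set of triples that contain no poor pair, have weight $1$, and are not edges of $H$. We show that
\begin{equation}\label{count}
|H|\le\Phi(\Gamma)-|M|.
\end{equation}
By Claim \ref{triples}, the number of edges containing no poor pair equals the total weight of the triples containing no poor pair, minus $|M|$.

For the remaining triples, let $P$ be the number of poor pairs. By \eqref{poor}, at most $0.321nP$ edges contain a poor pair. Each poor pair lies in at least $0.333n-2D$ transversals whose other two pairs are normal. These have weight $1$ and are distinct for different poor pairs. Each poor pair also lies in at most $D$ triples of weight $-1$. So the triples containing a poor pair have total weight at least
$$(0.333n-3D)P\ge0.321nP,$$
by \eqref{D}. This proves \eqref{count}.

If $D=0$, then \eqref{count} gives $|H|\le n_0n_1n_2$, a contradiction. Thus $D\ge1$.

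We next bound $b=\max_i|b_i|$. With $\delta_i=n_i-n/3$, we have $|\delta_i|\le n/1000$ and $\sum_i\delta_i^2\ge b^2/2$. Therefore
$$\frac{n^3}{27}-n_0n_1n_2=\frac n6\sum_i\delta_i^2-\delta_0\delta_1\delta_2\ge\frac{nb^2}{13}.$$
On the other hand, \eqref{Phi} and \eqref{count} give
$$\frac{n^3}{27}<|H|\le n_0n_1n_2+nDb+nD^2.$$
It follows that $b\le14D$. An arc lies in at most $D$ directed triangles. So by \eqref{Phi}, deleting one arc from any subdigraph of $\Gamma$ decreases $\Phi$ by at most
\begin{equation}\label{delete}
b+2D+3D\le20D.
\end{equation}

Call two arcs {\em separated} if they are disjoint and every cross pair joining an end of one to an end of the other is normal.

\begin{claim}\label{conflict}
For any two separated arcs of conflicting types, some triple of $M$ consists of one of these arcs and one end of the other. This triple contains exactly one arc.
\end{claim}

\begin{proof}
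Let the arcs be $u\to v$ and $u'\to v'$.

First suppose that their types are $(0,1)$ and $(1,0)$. Both $uvu'$ and $u'v'u$ have weight $1$, contain exactly one arc, and contain no poor pair. If both were edges, then $N(uu')$ would contain $v,v',x_2$. These vertices form an edge because $vv'$ is normal, giving $F_{3,2}$.

Now suppose that the types are $(0,2)$ and $(1,2)$. Both $uvv'$ and $u'vv'$ have weight $1$, contain exactly one arc, and contain no poor pair. The pairs $uv$, $u'v'$ and $uu'$ all have label $2$. If both triples were edges, then $u,v,v',u',x_2$ would be a copy of $C_5$.

The remaining cases follow by permuting the parts.
\end{proof}

Let $E_\tau$ be the number of arcs of type $\tau$.

\begin{claim}\label{pay}
Let $\tau$ and $\sigma$ be conflicting types with $1\le E_\tau\le E_\sigma$. Suppose that $E_\sigma\ge130D^2$, or that the hypothesis of Proposition \ref{orbit} holds. Then $|M|\ge120DE_\tau$.
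\end{claim}

\begin{proof}
Choose one arc of each type, independently and uniformly. Let $\theta_\tau$ be the largest probability with which the arc of type $\tau$ contains a given vertex, and define $\theta_\sigma$ likewise. We first check that
\begin{equation}\label{theta}
\theta_\sigma\le\frac1{130D},\qquad \frac{\theta_\tau}{E_\sigma}\le\frac1{130DE_\tau}.
\end{equation}
If $E_\sigma\ge130D^2$, this follows from $\theta_\sigma\le D/E_\sigma$ and $\theta_\tau\le D/E_\tau$.

Under the hypothesis of Proposition \ref{orbit}, the group preserves arcs and their types. Every orbit lies in one part, and so contains at most one end of any arc. By \eqref{D}, every orbit has size at least $130D$. Hence both $\theta_\tau$ and $\theta_\sigma$ are at most $1/(130D)$, which again gives \eqref{theta}.

At most $2D$ vertices form an abnormal pair with an end of the first arc, and these include its own two ends. The two arcs are therefore separated with probability at least $1-2D\theta_\sigma\ge128/130$. In that case, choose a triple of $M$ as in Claim \ref{conflict}.

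A given triple can be chosen only if its unique arc is selected and the other selected arc contains its third vertex. By \eqref{theta}, this has probability at most
$$\max\Big\{\frac{\theta_\sigma}{E_\tau},\frac{\theta_\tau}{E_\sigma}\Big\}\le\frac1{130DE_\tau}.$$
Thus $|M|\ge128DE_\tau$.
\end{proof}

List the six types in nondecreasing order of $E_\tau$. Delete from $\Gamma$ all arcs whose type conflicts with a later type in the list. No conflict remains, so Lemma \ref{key}, \eqref{count} and \eqref{delete} give
$$|H|\le\frac{n^3}{27}-|M|+\sum_{\tau\text{ deleted}}20DE_\tau .$$

Under the hypothesis of Proposition \ref{orbit}, Claim \ref{pay} bounds each summand by $|M|/6$. Hence $|H|\le n^3/27$, contrary to our assumption. This proves the proposition.

In general, each deleted type satisfies either $20DE_\tau\le|M|/6$ or $E_\tau<130D^2$. Therefore $|H|\le n^3/27+15600D^3$, and \eqref{D} gives Theorem \ref{cubic}.
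\end{proof}

\begin{proof}[Proof of Theorem \ref{sym}]
Assume $|H|>n^3/27$, with $\varepsilon$ small in terms of $K$. Choose a complete $3$-partite $T$, with parts $V_0,V_1,V_2$, such that $|H\setminus T|\le\varepsilon n^3$. Since $|T|\le n^3/27<|H|$, we have $|H\triangle T|\le2\varepsilon n^3$. Also $|T|>n^3/27-\varepsilon n^3$, so each part has size $(1/3+O(\sqrt\varepsilon))n$. We will replace this partition by one that is invariant under automorphisms.

Call a vertex {\em typical} if it lies in at most $\sqrt\varepsilon n^2$ triples of $H\triangle T$. At most $6\sqrt\varepsilon n$ vertices are not typical, so every orbit contains a typical vertex.

Define the distance between $u$ and $v$ to be $|L(u)\triangle L(v)|$. Automorphisms preserve this distance. A typical vertex is within distance $2\sqrt\varepsilon n^2$ of all typical vertices in its part, and hence of at least $n/4$ vertices. By symmetry, every vertex is within this distance of at least $n/4$ vertices. One of them must be typical.

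Let $B_i$ be the complete bipartite graph between $V_{i+1}$ and $V_{i+2}$. We have shown that each vertex $v$ satisfies
$$|L(v)\triangle B_i|\le3\sqrt\varepsilon n^2$$
for some $i$. This index is unique, because $|B_i\triangle B_j|>n^2/5$ for $i\ne j$. Let $V_i'$ be the set of vertices with index $i$. It contains all typical vertices of $V_i$.

Two vertices belong to the same $V_i'$ exactly when their distance is less than $n^2/10$. Thus every automorphism permutes $V_0',V_1',V_2'$. The subgroup mapping each of these sets to itself has index at most $6$, so its orbits have size at least $n/(6K)$.

Let $T'$ be the complete $3$-partite $3$-graph with parts $V_i'$. At most $6\sqrt\varepsilon n$ vertices have changed part. Hence each vertex lies in at most $9\sqrt\varepsilon n^2$ triples of $H\triangle T'$. For sufficiently small $\varepsilon$, Proposition \ref{orbit} gives $|H|\le n^3/27$, a contradiction.
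\end{proof}

\subsection{Proof of Lemma \ref{key}}\label{ineq}
The types $(i,i+1)$ and $(j,j-1)$ conflict unless $i=j$. So one of three cases holds: all arcs start in the same part, all have types $(i,i+1)$, or all have types $(i,i-1)$.

If all arcs start in $V_0$, then $t(\Gamma)=0$. By \eqref{Phi},
$$\Phi(\Gamma)\le n_0n_1n_2+\frac{n_0b_0^2}{4}=n_0\Big(\frac{n_1+n_2}{2}\Big)^2\le\frac{n^3}{27}.$$

The definition of $\Phi$ does not depend on how the parts are numbered. We may therefore assume that all arcs have types $(i,i+1)$, so that $g(u)$ is the out-degree of $u$. After a cyclic shift, we may also assume that $V_2$ is a smallest part. Write
$$n_0=m+k,\qquad n_1=m+h,\qquad n_2=m-h.$$
Then $h\ge0$, $h+k\ge0$, and $(b_0,b_1,b_2)=(2h,-h-k,k-h)$. Define
$$f_0(s)=(s-h)^2,\qquad f_1(s)=s^2+(h+k)s,\qquad f_2(s)=s^2+(h-k)s+\frac{k^2}{3}.$$
All three functions are nonnegative for $s\ge0$. Since $n/3=m+k/3$, we have
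$$n_0n_1n_2+n_0h^2+\frac{n_2k^2}{3}=\frac{n^3}{27}-\frac{k^2(k+9h)}{27}\le\frac{n^3}{27}.$$
By \eqref{Phi}, it is therefore enough to prove
\begin{equation}\label{tri}
3t(\Gamma)\le\sum_i\sum_{u\in V_i}f_i(g(u)).
\end{equation}
When $h=k=0$, this is an instance of the inequality of Kopparty and Rossman \cite{KR} comparing directed triangles with two-arc out-stars. The extra terms account for unequal part sizes.

\begin{claim}\label{poly}
For all $x,y,z\ge0$,
$$xf_0(y)+yf_1(z)+zf_2(x)\ge3xyz.$$
\end{claim}

\begin{proof}
Put
$$w=y-h-z,\qquad Q=(y-x)(z+h+k-x)+\frac{k^2}{3}.$$
Expanding shows that the left side minus the right side equals $xw^2+zQ$.

Suppose first that $x\ge z$. With $\xi=y-x$, we have $Q=\xi(\xi-w+k)+k^2/3$. Thus
$$Q+w^2=\Big(\frac\xi2-w\Big)^2+\frac34\Big(\xi+\frac{2k}{3}\Big)^2\ge0,$$
and $xw^2+zQ\ge(x-z)w^2\ge0$.

If $x<z$ and $y\ge x$, then $Q\ge0$, because $h+k\ge0$.

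It remains to consider $y<x<z$. Put $a=x-y$ and $c=z-x$, so that $|w|=a+c+h$. Using $k^2/3-ak\ge-3a^2/4$, we obtain
$$Q=-a(c+h+k)+\frac{k^2}{3}\ge-a|w|.$$
Since $a\le x$, we also have $za=(x+c)a\le x(a+c)\le x|w|$. Hence $zQ\ge-xw^2$.
\end{proof}

Consider a directed triangle $u_0\to u_1\to u_2\to u_0$ with $u_i\in V_i$. Apply Claim \ref{poly} with $y=g(u_0)$, $z=g(u_1)$ and $x=g(u_2)$, and divide by $xyz>0$. This gives
$$3\le\sum_i\frac{f_i(g(u_i))}{g(u_i)g(u_{i+1})}.$$
Now sum over all directed triangles. A fixed vertex $u_i$ has $g(u_i)$ out-neighbours, and the arc $u_i\to u_{i+1}$ lies in at most $g(u_{i+1})$ directed triangles. So the total coefficient of $f_i(g(u_i))$ is at most $1$. As the $f_i$ are nonnegative, \eqref{tri} follows. \qed

\section{Proof of Theorem \ref{core}}\label{coreproof}
Suppose that the theorem fails for $\alpha$ and $k$. Then there are $3$-graphs $G_j$ with optimal vectors $x^j$ such that:
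\begin{enumerate}
\item[(i)] $6\lambda(G_j)>\alpha$;
\item[(ii)] every subgraph $F\subseteq G_j$ on at most $j$ vertices has $6\lambda(F)\le\alpha$;
\item[(iii)] at most $k$ vertices carry total weight at least $1-1/j$.
\end{enumerate}
Delete all vertices of weight zero. After passing to a subsequence, the vertices in (iii) induce the same labelled $3$-graph, and their weights converge to a feasible vector $z$. Regard $z$ as a vector on each $G_j$, and let $S$ be its support. Then $|S|\le k$ and $\|x^j-z\|_1\to0$.

For a given $j$, define the symmetric trilinear form
$$B(x,y,w)=\sum x_ay_bw_c,$$
where the sum is over all ordered triples $(a,b,c)$ forming an edge of $G_j$. Thus $B(x,x,x)=6\lambda(G_j,x)$. The value $B(z,z,z)$ does not depend on $j$ and is the limit of $6\lambda(G_j)$. By (i) and (ii), it equals $\alpha$.

Let $e_v$ be the unit vector at a vertex $v$. By Fact \ref{kkt},
\begin{equation}\label{deg}
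B(e_v,x^j,x^j)=6\lambda(G_j)\qquad\text{for every vertex }v.
\end{equation}
Consequently,
$$|B(e_v,z,z)-\alpha|\le2\|x^j-z\|_1+6\lambda(G_j)-\alpha .$$
The right side tends to zero and is independent of $v$. But $B(e_v,z,z)$ is determined by the graph that $L(v)$ induces on $S$, so it takes values in a fixed finite set. For all sufficiently large $j$, we conclude that
\begin{equation}\label{neutral}
B(e_v,z,z)=\alpha\qquad\text{for every vertex }v\text{ of }G_j.
\end{equation}

Choose $t$ with $\frac49(1-1/t)>\alpha$. Let $R$ be the least integer such that every colouring of the edges of $K_R$ with $k$ colours has a monochromatic $K_t$. Fix $j\ge k+R+t$ for which \eqref{neutral} holds.

No link of $G_j$ contains $K_t$. Otherwise, give weight $1/3$ to the vertex whose link it is, and weight $2/(3t)$ to each vertex of the clique. This produces a subgraph $F$ on $t+1$ vertices with $6\lambda(F)\ge\frac49(1-1/t)$, contradicting (ii).

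Averaging \eqref{deg} with the weights $z_v$ gives
$$B(z,x^j,x^j)=6\lambda(G_j)>\alpha.$$
Among the feasible vectors $y$ that maximize $B(z,y,y)$, choose one with smallest support. Then $B(z,y,y)>\alpha$.

We bound this support by the shifting argument of Motzkin and Straus \cite{MS}. Suppose that distinct vertices $u,v$ in the support satisfy $B(z,e_u,e_v)=0$. Since also $B(z,e_u,e_u)=B(z,e_v,e_v)=0$, the function $B(z,y,y)$ is affine in the direction $e_u-e_v$. We could then move all the weight of one of these vertices to the other without decreasing the function, contrary to the choice of $y$.

Thus every pair in the support of $y$ lies in the link of some vertex of $S$. Colour the pair by such a vertex. There is no monochromatic $K_t$, so the support of $y$ has fewer than $R$ vertices.

Finally, \eqref{neutral} gives $B(y,z,z)=\alpha$. For sufficiently small $s>0$,
\begin{align*}
B(z+sy,z+sy,z+sy)&\ge\alpha+3\alpha s+3s^2B(z,y,y)\\
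&>\alpha(1+s)^3.
\end{align*}
The feasible vector $(z+sy)/(1+s)$ is supported on fewer than $k+R\le j$ vertices. These vertices induce a subgraph $F$ with $6\lambda(F)>\alpha$, contradicting (ii). \qed

\begin{thebibliography}{99}
\bibitem{BT} R. Baber and J. Talbot, Hypergraphs do jump, {\em Combin. Probab. Comput.} 20 (2011), 161--171.
\bibitem{E64} P. Erd\H os, On extremal problems of graphs and generalized graphs, {\em Israel J. Math.} 2 (1964), 183--190.
\bibitem{E71} P. Erd\H os, On some extremal problems on $r$-graphs, {\em Discrete Math.} 1 (1971), 1--6.
\bibitem{ES} P. Erd\H os and A. H. Stone, On the structure of linear graphs, {\em Bull. Amer. Math. Soc.} 52 (1946), 1087--1091.
\bibitem{FRV} V. Falgas-Ravry and E. R. Vaughan, Applications of the semi-definite method to the Tur\'an density problem for $3$-graphs, {\em Combin. Probab. Comput.} 22 (2013), 21--54.
\bibitem{FPRT} P. Frankl, Y. Peng, V. R\"odl and J. Talbot, A note on the jumping constant conjecture of Erd\H os, {\em J. Combin. Theory Ser. B} 97 (2007), 204--216.
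\bibitem{FR} P. Frankl and V. R\"odl, Hypergraphs do not jump, {\em Combinatorica} 4 (1984), 149--159.
\bibitem{GS} B. Gillott and B. R. Shaw, A note on hypergraph non-jumps, arXiv:2612.05804.
\bibitem{Gu} Q. Gu, Counterexamples to Erd\H os Problem 1075, 2026, as reported in \cite{GS}.
\bibitem{KR} S. Kopparty and B. Rossman, The homomorphism domination exponent, {\em European J. Combin.} 32 (2011), 1097--1114.
\bibitem{LM} X. Liu and D. Mubayi, The number $4/9$ is a non-jump for $3$-graphs, arXiv:2605.13567.
\bibitem{LP} X. Liu and O. Pikhurko, Intervals of hypergraph Tur\'an densities, arXiv:2605.25914.
\bibitem{MS} T. S. Motzkin and E. G. Straus, Maxima for graphs and a new proof of a theorem of Tur\'an, {\em Canad. J. Math.} 17 (1965), 533--540.
\bibitem{Shaw} B. R. Shaw, Minimal hypergraph non-jumps, {\em European J. Combin.} 137 (2026), 104400.
\bibitem{YP} Z. Yan and Y. Peng, Non-jumping Tur\'an densities of hypergraphs, {\em Discrete Math.} 346 (2023), 113195.
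\end{thebibliography}

\end{document}
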